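\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{LemmaA}{Lemma}[section]
\newtheorem{PropositionA}[LemmaA]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Whose Opinions to Follow with Finitely Many Observations? Approximation Schemes and Their Limits for Decentralized Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an agent that faces a multihypothesis decision problem with a general loss function, and must choose under a budget which conditionally independent experts to consult and what each should report. This includes quantizer design for decentralized detection in the parallel configuration. For a fixed number of hypotheses and decisions and bounded likelihood ratios, we give a deterministic polynomial-time algorithm whose expected loss is at most $1+\epsilon$ times the minimum. The guarantee holds at every finite sample size, even when the minimum is exponentially small. Without a bound on the likelihood ratios, the logarithm of the minimum loss still has an approximation scheme. We then prove that these restrictions are needed. There is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. With unbounded likelihood ratios, the error probability is NP-hard to approximate within a nearly exponential factor, even for two equally likely hypotheses and one-bit messages. When the number of hypotheses is unbounded, a linear program attains half the optimal error exponent, and improving on this would give a better-than-two approximation for vertex cover.
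\end{abstract}

\section{Introduction}

A decision maker can seldom use all the information that exists. A fusion center receives only a few bits from each sensor. An investor can pay for only a few analysts' reports. A classifier is charged for every feature it measures. In each case, one must first decide what to collect, with the aim of minimizing the expected loss of the final decision.

The standard model takes the sources to be independent given the hypothesis. The form of the optimal local rules has been known since Tenney and Sandell \cite{TS}, but the rules of different sources are coupled, and the number of joint choices is exponential. Two approaches have dominated. One improves a single rule at a time, which need not lead to a global optimum. The other lets the number of observations tend to infinity and optimizes an error exponent.

Tay \cite{Tay} used the second approach to decide which expert an agent should follow when the loss functions are general. That paper leaves two difficulties unresolved. Its policies are in general suboptimal for a finite number of observations. Moreover, the iteration proposed for optimizing the exponent can stop at a suboptimal policy. In this paper, we address both by determining how well the design problem can be solved in polynomial time.

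\subsection{Related Work}

Tsitsiklis and Athans \cite{TA} proved that decentralized detection is NP-hard when the observations are dependent. Their reduction does not apply under conditional independence. In that case, likelihood ratio quantizers are optimal \cite{Tsi93}, and the optimal exponent for many identical sensors is the value of a nonconvex program \cite{Tsi88}. The recent paper \cite{SSGY} proves existence and symmetry results for optimal designs, and surveys the mostly person-by-person methods used to compute them.

For the selection of experts, Cover \cite{Cov} showed that the best two independent measurements need not be the two that are best individually. Exact subset selection is PP-hard in naive Bayes models \cite{KG}. Approximation guarantees are known for related objectives, such as misclassification penalties \cite{BGS}. The closest result is that of Dean \emph{et al.}\ \cite{DZJL}, who minimize the cost of querying heterogeneous classifiers subject to error constraints. They approximate a Chernoff surrogate, whose optimal cost approaches the true one as the error tolerances vanish. We know of no earlier polynomial-time algorithm that finds a design whose expected loss is within a factor $1+\epsilon$ of the minimum.

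In stochastic combinatorial optimization, Li and Deshpande \cite{LD} and Li and Yuan \cite{LY} optimize expected utilities of sums of independent variables to within an \emph{additive} $\epsilon$. An additive guarantee says little in detection, where the loss is typically exponentially small.

We borrow several ideas. Dynamic programming over short signatures, and the separate treatment of a few heavy items, are used in \cite{LD,LY}. Diakonikolas, Kane and Stewart \cite{DKS} exploit the sparsity of the Fourier transform of a sum of independent integer variables to construct covers. Exponential tilting followed by a local limit estimate goes back to \cite{BR}. Park and Lee \cite{PL} reduce a general loss to minima of likelihoods by exchanging a minimum and a maximum, as we do in \eqref{swap}. Our main new ingredient is Proposition~\ref{prop:compare}. It shows that a signature of bounded length controls the tilted expectation to within a small \emph{relative} error, for summands whose supports and covariances are arbitrary apart from a bound.

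\subsection{Our Contributions}

Let $L$ be the input length, and let $B$ bound the log likelihood ratios of the individual reports.
\begin{enumerate}[(i)]
\item For a fixed number of hypotheses and decisions, we approximate the minimum expected loss within a factor $1+\epsilon$ in time $L^{\mathrm{poly}(B/\epsilon)}$ (Theorem~\ref{thm:main}). The prior and the loss function are arbitrary, and the budget is met exactly. The result covers the joint design of quantizers and fusion rule (Corollary~\ref{cor:quant}).
\item Without a bound on $B$, the same guarantee holds in quasi-polynomial time if the $\chi^2$-divergences are polynomially bounded (Corollary~\ref{cor:chi}). With no such condition, the logarithm of the loss can be approximated in polynomial time (Theorem~\ref{thm:exp}).
\item Conditional independence alone does not make decentralized detection tractable. The binary problem with one-bit messages is NP-hard to approximate within a factor $2^{L^{1-\delta}}$ (Theorem~\ref{thm:hard}). Even for $B=1$, the budgeted problem has no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:nofptas}).
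\item When the number of hypotheses is unbounded, the exponent optimization of \cite{Tsi88,Tay} can be approximated within a factor two, and is at least as hard to approximate as vertex cover (Theorem~\ref{thm:two}).
\end{enumerate}

Section~\ref{sec:form} describes the model. Section~\ref{sec:alg} presents the algorithms, Section~\ref{sec:lim} presents the hardness results, and Section~\ref{sec:con} concludes. Appendix~\ref{app:pre} develops the estimates for sums of random vectors, and Appendix~\ref{app:proofs} contains the remaining proofs.

\section{Problem Formulation}\label{sec:form}

\subsection{Learning From Many Experts}

The hypothesis $H$ takes the value $m\in\{0,\ldots,M-1\}$ with prior probability $\pi_m$, where $M\ge2$. Each expert $k=1,\ldots,n$ offers a finite menu $\Gamma_k$ of \emph{options}. An option $\gamma$ has a price $c(\gamma)\ge0$ and produces a report from a finite set, with distribution $P_m^\gamma$ under $H=m$. The reports of different experts are independent given $H$.

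A \emph{design} $x=(\gamma_1,\ldots,\gamma_n)$ chooses one option from each menu. It is \emph{feasible} if its total price does not exceed a given budget. We assume that some design is feasible. A free option with a constant report represents not consulting an expert, so choosing the best subset of experts is a special case. The choice of a policy in \cite{Tay} is the case in which every private observation has the same menu of information sources.

\begin{Assumption}\label{as:pos}
All data are rational numbers given in binary, with total length $L\ge2$. Every report of an option has positive probability under every hypothesis.
\end{Assumption}

This assumption is in force throughout. We say that an instance is \emph{$B$-bounded}, for an integer $B\ge1$, if $|\log(P_m^\gamma(y)/P_l^\gamma(y))|\le B$ for all $\gamma,y,m,l$. In the social learning literature, this is the condition of bounded private beliefs.

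\subsection{Loss of the Agent}

After seeing the reports $y=(y_1,\ldots,y_n)$, the agent takes a decision $j\in\{1,\ldots,J\}$ and incurs a loss $C(H,j)$. By scaling, we may assume that $0\le C\le1$. Let $a_{mj}=\pi_mC(m,j)$, and for $p\in(0,\infty)^M$ let
\[
\varphi(p)=\min_j\sum_m a_{mj}p_m .
\]
Write $P^x(y)$ for the vector with entries $P^x_m(y)=\prod_kP_m^{\gamma_k}(y_k)$. The Bayes rule picks a minimizing $j$ at $p=P^x(y)$, and its expected loss is
\[
R(x)=\sum_y\varphi(P^x(y)).
\]
Let $R^*$ be the minimum of $R(x)$ over feasible designs, and let $x^*$ attain it. For the 0-1 loss, $R^*$ is the minimum error probability.

\subsection{Technical Definitions}

We write $d=M-1$, and $|\cdot|$ for the Euclidean norm of a vector. The letter $\kappa$ denotes a positive constant that may change from one occurrence to the next. Unless stated otherwise, it depends only on $M$ and $J$. The simplex of probability vectors on a finite set $S$ is $\Delta(S)$.

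For an option $\gamma$, let $z^\gamma(y)=\big(\log (P_m^\gamma(y)/P_0^\gamma(y))\big)_{m=1}^d$. For $t\in\Real^d$, let
\[
\Psi_\gamma(t)=\sum_yP_0^\gamma(y)e^{\ip{t}{z^\gamma(y)}},\qquad \Psi_x(t)=\prod_k\Psi_{\gamma_k}(t).
\]
The \emph{$t$-tilted} distribution of the report is $P_0^\gamma(y)e^{\ip{t}{z^\gamma(y)}}/\Psi_\gamma(t)$. We write $\E_t$ for expectation when the reports are independent and $t$-tilted. The sum $Z_x=\sum_kz^{\gamma_k}(y_k)$ is a sufficient statistic.

\subsection{Results Overview}

The three parameters that govern the problem are $\epsilon$, $B$ and $M$. Theorem~\ref{thm:main} gives a polynomial-time algorithm when all three, together with $J$, are fixed. Proposition~\ref{prop:nofptas}, Theorem~\ref{thm:hard} and Theorem~\ref{thm:two} show what goes wrong when $1/\epsilon$, $B$ and $M$, respectively, are allowed to grow.

\section{Near-Optimal Designs}\label{sec:alg}

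\subsection{Bounded Likelihood Ratios}

The following is our main result.

\begin{Theorem}\label{thm:main}
Fix $M$ and $J$. There is a deterministic algorithm that, given a $B$-bounded instance and $\epsilon\in(0,1/2)$, returns a feasible design $x$ with
\[
R(x)\le(1+\epsilon)R^*
\]
in time $L^{(B/\epsilon)^\kappa}$.
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

\begin{Rem}
Chernoff bounds do not determine the loss to this accuracy. For example, with equal priors and 0-1 loss, $2r-1$ and $2r$ identical binary symmetric experts give the same error probability. Their Chernoff bounds differ by a constant factor for every $r$. Such effects depend on the arithmetic structure of the log likelihood ratios, and they persist as $n$ grows.
\end{Rem}

\begin{Rem}
The algorithm works as follows. We split $R$ into a bounded number of terms. We write each term as a Chernoff bound times a tilted expectation, using the tilt that is optimal for $x^*$. After slight smoothing, the tilted characteristic function of $Z_{x^*}$ is negligible outside a bounded number of ellipsoids. The algorithm guesses the tilt and a bounded number of frequencies in these ellipsoids. Dynamic programming then finds a feasible design that matches $x^*$ at these frequencies. It also matches some quadratic polynomials that force the new characteristic function to be small elsewhere.
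\end{Rem}

\subsection{Unbounded Likelihood Ratios}

The explicit dependence on $B$ in Theorem~\ref{thm:main} lets us replace the uniform bound by a moment condition.

\begin{Corollary}\label{cor:chi}
Fix $M$ and $J$, and suppose that $\sum_yP_m^\gamma(y)^2/P_l^\gamma(y)\le V$ for all $\gamma,m,l$. Then a feasible design with $R(x)\le(1+\epsilon)R^*$ can be found in time $L^{(\epsilon^{-1}\log(LV))^\kappa}$.
\end{Corollary}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

For instance, quantized Gaussian observations with a common variance $\sigma^2$ and means at most $\theta$ apart satisfy the condition with $V=e^{\theta^2/\sigma^2}$.

An expert who has many private observations, as in \cite{Tay}, may be almost infallible, and then even $V$ is exponentially large. The next result applies to such experts.

\begin{Theorem}\label{thm:exp}
Fix $M$ and $J$. There is a deterministic algorithm that, given any instance and $\epsilon\in(0,1/2)$, returns a feasible design with
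\[
R(x)\le e^{\kappa/\epsilon^3}(R^*)^{1-\epsilon}
\]
in time $L^{\epsilon^{-\kappa}}$.
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

\subsection{Quantizer Design}

In decentralized detection, the menus are not listed explicitly. Sensor $k$ observes a variable from a finite alphabet of any size, and may map it to one of $D$ messages by any function. We also allow it to use $D'\le D$ messages at a price that depends on $k$ and $D'$. The input lists only the distributions of the observations.

\begin{Corollary}\label{cor:quant}
For fixed $M$, $J$ and $D$, Theorem~\ref{thm:main}, Corollary~\ref{cor:chi} and Theorem~\ref{thm:exp} hold for the minimization over all quantizers and fusion rules. Here $B$ and $V$ refer to the unquantized observations, and $\kappa$ also depends on $D$.
\end{Corollary}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

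\section{Limits of Approximation}\label{sec:lim}

\subsection{Two Hypotheses}

We first show that the guarantee of Theorem~\ref{thm:main} cannot hold for arbitrary likelihood ratios, even in the most classical setting.

\begin{Theorem}\label{thm:hard}
Consider two equally likely hypotheses, the 0-1 loss, no budget, and conditionally independent sensors that each observe a variable with at most three values and send one bit. For every fixed $\delta>0$, it is NP-hard to find quantizers whose error probability is at most $2^{L^{1-\delta}}R^*$.
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

\begin{Proposition}\label{prop:nofptas}
For $M=J=2$, the 0-1 loss, $B=1$ and prices in $\{0,1\}$, no algorithm finds a feasible design with $R(x)\le(1+\epsilon)R^*$ in time polynomial in $L$ and $1/\epsilon$, unless $\mathrm{P}=\mathrm{NP}$.
\end{Proposition}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

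\begin{Rem}
Both proofs reduce from vertex cover on $N$ vertices, with $L$, $B$ and $1/\epsilon$ polynomial in $N$. Under the exponential time hypothesis, vertex cover cannot be solved in time $2^{N^{o(1)}}$. The exponent of $L$ in Theorem~\ref{thm:main} then cannot be $B^{o(1)}$ for fixed $\epsilon$, nor $(1/\epsilon)^{o(1)}$ for fixed $B$.
\end{Rem}

\subsection{Many Hypotheses}

We now let $M$ be part of the input, and return to the asymptotic problem. Suppose that the agent has the 0-1 loss and draws a fraction $u[\gamma]$ of its observations from the source $\gamma\in\Gamma$. Its error exponent is \cite{Tsi88,Tay}
\[
\mathcal{E}(u)=\min_{i\ne j}\max_{s\in[0,1]}\sum_\gamma u[\gamma]h_{ij}^\gamma(s),\qquad
h_{ij}^\gamma(s)=-\log\sum_yP_i^\gamma(y)^{1-s}P_j^\gamma(y)^s .
\]
Let $\mathcal{E}^*$ be the maximum of $\mathcal{E}(u)$ over $u\in\Delta(\Gamma)$. Fixing $s=1/2$ gives the Bhattacharyya criterion \cite{Kai}.

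\begin{Theorem}\label{thm:two}\
\begin{enumerate}[(i)]
\item Any solution $u$ of the linear program $\max_u\min_{i\ne j}\sum_\gamma u[\gamma]h^\gamma_{ij}(1/2)$ satisfies $\mathcal{E}(u)\ge\mathcal{E}^*/2$.
\item Suppose that a polynomial-time algorithm always finds $u$ with $\mathcal{E}(u)\ge\mathcal{E}^*/\alpha$, for a constant $\alpha$. Then minimum vertex cover can be approximated in polynomial time within any constant factor greater than $\alpha$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

\begin{Rem}
Vertex cover is NP-hard to approximate within any factor below $\sqrt2$ \cite{KMS}, and within any factor below $2$ under the Unique Games Conjecture \cite{KR}. The recent preprint \cite{OAI} proves NP-hardness for every fixed factor below $2$ without that conjecture. Given that result, the approximation threshold for $\mathcal{E}^*$ is exactly two. In the worst case, no efficient procedure then improves on the Bhattacharyya criterion by a constant factor.
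\end{Rem}

\section{Conclusion}\label{sec:con}

We have shown that the choice of conditionally independent experts and quantizers can be made almost optimally in polynomial time, at any sample size, when the likelihood ratios and the numbers of hypotheses and decisions are bounded. We have also shown how the problem becomes hard when the likelihood ratios, the accuracy or the number of hypotheses grow.

Our running times have large exponents, and we make no claim that the algorithms are practical. We do not know whether Theorem~\ref{thm:main} can be achieved in time $f(B,\epsilon)L^\kappa$, or whether Corollary~\ref{cor:chi} can be achieved in polynomial time for fixed $V$ and $\epsilon$. The results concern designs fixed in advance in the parallel configuration. Networks with relays or feedback are not covered.

\appendices

\section{Mathematical Preliminaries}\label{app:pre}

Let $Z=Z_1+\cdots+Z_n$, where the $Z_k$ are independent and take finitely many values in $[-B,B]^d$, with $B\ge1$. Let $\mu$, $\Sigma$ and $\chi(\omega)=\E e^{i\ip{\omega}{Z}}$ be the mean, covariance and characteristic function of $Z$, and let
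\[
A=(\Sigma+B^2I)^{1/2}.
\]
Let $\zeta$ be an independent standard Gaussian vector, and let $f_\eta$ be the density of $Z+\eta\zeta$.

Tile $\Real^d$ by closed cubes of side $1/(2dB)$, one of them centered at $0$. Let $\xi_k$ be the difference of two independent copies of $Z_k$. For each cube $Q$, with center $o_Q$, and each realization of $\xi_k$, fix an integer $r_Q(\xi_k)$ with $|\ip{o_Q}{\xi_k}-2\pi r_Q(\xi_k)|\le4$. Define
\begin{equation}\label{defq}
q_Q(\omega)=\sum_k\E\big(\ip{\omega}{\xi_k}-2\pi r_Q(\xi_k)\big)^2 .
\end{equation}
This is a polynomial with quadratic part $2\omega^T\Sigma\omega$. Let $\omega_Q$ minimize it on $Q$.

\begin{LemmaA}\label{lem:sum}
The following hold, with constants that depend only on $d$.
\begin{enumerate}[(i)]
\item For $\omega\in Q$, we have $|\chi(\omega)|\le e^{-q_Q(\omega)/40}$ and $q_Q(\omega)\ge2|A(\omega-\omega_Q)|^2-1/2$.
\item For $0<\eta\le B$, we have $f_\eta(\mu+Aw)\le\kappa(B/\eta)^d(\det A)^{-1}e^{-|w|}$ for all $w\in\Real^d$.
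\item There is $K=K(d)\ge1$ such that $f_{KB}(\mu+Aw)\ge(\kappa\det A)^{-1}$ whenever $|w|\le1$.
\end{enumerate}
\end{LemmaA}

\begin{IEEEproof}
(i) For $\omega\in Q$, the angle $\theta_k=\ip{\omega}{\xi_k}-2\pi r_Q(\xi_k)$ satisfies $|\theta_k|\le9/2$. On this range, $1-\cos\theta\ge\theta^2/20$. Hence
\[
|\chi(\omega)|^2=\prod_k\E\cos\theta_k\le e^{-q_Q(\omega)/20}.
\]
Since $Q$ is convex and $q_Q\ge0$, the optimality of $\omega_Q$ gives $q_Q(\omega)\ge2(\omega-\omega_Q)^T\Sigma(\omega-\omega_Q)$. Finally, $B^2|\omega-\omega_Q|^2\le1/4$.

(ii) By (i), $\int_Q|\chi|\le\kappa/\det A$ for every cube. Fourier inversion gives
\begin{equation}\label{sup}
\sup f_\eta\le\frac{\kappa}{\det A}\sum_Q\max_{\omega\in Q}e^{-\eta^2|\omega|^2/2}\le\frac{\kappa(B/\eta)^d}{\det A}.
\end{equation}
For $w\ne0$, let $h=A^{-1}w/|w|$, so that $|h|\le1/B$ and $h^T\Sigma h\le1$. Tilting $Z_k$ by $\theta h$, with $\theta\in[0,1]$, changes each probability by a factor of at most $e^{2\sqrt d}$ in either direction. Since $\mathrm{Cov}(Z_k)=\E\xi_k\xi_k^T/2$, the covariance changes by a factor of at most $e^{4\sqrt d}$ in the semidefinite order. Taylor's theorem then gives $\log\E e^{\ip{h}{Z+\eta\zeta-\mu}}\le\kappa$.

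The density proportional to $e^{\ip{h}{z}}f_\eta(z)$ is a translate of the smoothed density of the tilted sum. It therefore satisfies \eqref{sup}, with a different $\kappa$. Evaluating it at $z=\mu+Aw$ and using $\ip{h}{Aw}=|w|$ proves the claim.

(iii) Let $A_K=(\Sigma+K^2B^2I)^{1/2}$, so that $\det A_K\le K^d\det A$. The vector $A_K^{-1}(Z-\mu+KB\zeta)$ has mean $0$ and covariance $I$. Let $\phi$ be its characteristic function. Its non-Gaussian summands have norm at most $2\sqrt d/K$. Replacing them one at a time by Gaussians with the same covariance gives
\[
|\phi(v)-e^{-|v|^2/2}|\le\kappa|v|^3/K.
\]
On the central cube $r_Q=0$, so (i) gives $|\phi(v)|\le e^{-|v|^2/20}$ when $A_K^{-1}v$ lies in that cube. The integral of $|\phi|$ over all other $v$ is at most
\[
\det A_K\cdot\frac{\kappa}{\det A}\sum_{Q\not\ni0}\max_{\omega\in Q}e^{-K^2B^2|\omega|^2/2}\le\kappa K^de^{-K^2/\kappa}.
\]
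These three bounds show that $\int|\phi(v)-e^{-|v|^2/2}|\,dv\to0$ as $K\to\infty$, uniformly in $n$, $B$ and the $Z_k$. By Fourier inversion, for some $K=K(d)$ the density of the normalized vector is at least $1/\kappa$ on the unit ball. The claim follows because $|A_K^{-1}Aw|\le|w|$.
\end{IEEEproof}

Fix $\rho\ge1$. We call a positive function $G$ on $\Real^d$ \emph{peaked at $\mu$} if $\log G$ is $\rho$-Lipschitz, and $G/\rho\le g\le\rho G$ for some log-concave function $g$ that attains its maximum at $\mu$. In the next result, the constants depend only on $d$ and $\rho$. A prime marks the quantities associated with a second sum $Z'$ of the same kind.

\begin{PropositionA}\label{prop:compare}
There is a constant $\kappa_0$ with the following property. Let $0<\eta\le1/2$ and $T=\lceil\kappa_0B^2/\eta\rceil$, and let $\mathcal{K}$ be the set of cubes that meet the ball $|\omega|\le T/\eta$. For every $Z$, there is a set $\Omega$ of at most $(B/\eta)^\kappa$ points in these cubes such that, if
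\begin{equation}\label{match}
|\mu'-\mu|\le1,\quad\|\Sigma'-\Sigma\|\le\tfrac12,\quad|q'_Q-q_Q|\le1\text{ on each }Q\in\mathcal{K},\quad|\chi'-\chi|\le e^{-T}\text{ on }\Omega,
\end{equation}
then $\E G(Z')\le e^{\kappa\eta}\,\E G(Z)$ for every $G$ that is peaked at $\mu$.
\end{PropositionA}

\begin{IEEEproof}
Take $\kappa_0\ge40$, and write $\beta=(B/\eta)^d$. Until the last paragraph, the constants $\kappa$ do not depend on $\kappa_0$. Let $\mathcal{L}=(\pi/T)\mathbb{Z}^d$, and define
\[
\Omega=\bigcup_{Q\in\mathcal{K}}\{\omega\in Q: A\omega\in\mathcal{L},\ |A(\omega-\omega_Q)|\le T\}.
\]
We have $|\mathcal{K}|\le\kappa\beta T^d$ and $|\Omega|\le\kappa\beta T^{3d}$. Let
\[
u(w)=\det A\cdot(f'_\eta-f_\eta)(\mu+Aw).
\]
Since $A^2\succeq I$, \eqref{match} gives $A^2/2\preceq A'^2\preceq3A^2/2$. Lemma~\ref{lem:sum}(ii), applied to both sums, then gives
\begin{equation}\label{env}
|u(w)|\le\kappa\beta e^{-|w|/2}.
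\end{equation}

\emph{Step 1: $u$ is uniformly small.} The periodization $U(w)=\sum_{j\in\mathbb{Z}^d}u(w+2Tj)$ is continuous. Expanding it in a Fourier series gives
\begin{equation}\label{poisson}
\sup|U|\le(2T)^{-d}\sum_{\omega:A\omega\in\mathcal{L}}|\chi'(\omega)-\chi(\omega)|e^{-\eta^2|\omega|^2/2}.
\end{equation}
We split the sum into three parts. We use the bound $(2T)^{-d}\sum_{v\in\mathcal{L}}e^{-|v-v_0|^2/40}\le\kappa$, which holds for every $v_0$.

The points of $\Omega$ contribute at most $\kappa\beta T^{2d}e^{-T}$, by \eqref{match}.

At any other point of a cube $Q\in\mathcal{K}$, we have $|A(\omega-\omega_Q)|>T$. By Lemma~\ref{lem:sum}(i) and $q'_Q\ge q_Q-1$, both $|\chi(\omega)|$ and $|\chi'(\omega)|$ are at most $2e^{-|A(\omega-\omega_Q)|^2/20}$. These points contribute at most $\kappa|\mathcal{K}|e^{-T^2/40}\le\kappa\beta T^de^{-T}$.

On a cube $Q\notin\mathcal{K}$, we apply Lemma~\ref{lem:sum}(i) to each sum with its own minimizer, and use $A'^2\succeq A^2/2$. Such a cube contributes at most
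\[
\kappa\max_{\omega\in Q}e^{-\eta^2|\omega|^2/2}\le\kappa e^{-T^2/4}\max_{\omega\in Q}e^{-\eta^2|\omega|^2/4}.
\]
The total over these cubes is at most $\kappa\beta e^{-T^2/4}$.

Thus $\sup|U|\le\kappa\beta e^{-T/2}$. For $\|w\|_\infty\le T$, \eqref{env} bounds the sum of the terms of $U(w)$ with $j\ne0$ by $\kappa\beta e^{-T/2}$. For $\|w\|_\infty>T$, it bounds $|u(w)|$ by the same quantity. Hence $\sup|u|\le\kappa\beta e^{-T/2}$. Taking the geometric mean with \eqref{env}, we obtain
\[
|u(w)|\le\kappa\beta e^{-T/4}e^{-|w|/4}.
\]

\emph{Step 2: the error is small relative to $\E G(Z)$.} The function $g$ is nonincreasing along every ray from $\mu$. Therefore
\begin{align*}
|\E G(Z'+\eta\zeta)-\E G(Z+\eta\zeta)|&\le\kappa\beta e^{-T/4}\int g(\mu+Aw)e^{-|w|/4}\,dw\\
&\le\kappa\beta e^{-T/4}\int_{|w|\le1}g(\mu+Aw)\,dw .
\end{align*}
By Lemma~\ref{lem:sum}(iii) and the Lipschitz property, the last integral is at most
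\[
\kappa\,\E G(Z+KB\zeta)\le\kappa\,\E e^{\rho KB|\zeta|}\,\E G(Z)\le e^{\kappa B^2}\E G(Z).
\]

Now choose $\kappa_0$ so large that $\kappa\beta e^{\kappa B^2-T/4}\le\eta$. The two smoothed expectations then differ by at most $\eta\,\E G(Z)$. By the Lipschitz property, adding $\eta\zeta$ changes each expectation by a factor between $e^{-\kappa\eta}$ and $e^{\kappa\eta}$. This proves the proposition.
\end{IEEEproof}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{Two Subroutines and a Decomposition}

Suppose that each option has a \emph{signature}. This consists of at most $K$ real \emph{additive} entries, bounded by $U\ge2$ in absolute value, and at most $K$ \emph{multiplicative} entries in the closed unit disk. The signature of a design is obtained by adding the former and multiplying the latter over its options.

\begin{LemmaA}\label{lem:dp}
Let $0<\delta\le1$. Given rational approximations of the entries to within $\delta/(4n)$, with the multiplicative ones in the unit disk, we can list feasible designs in time $L^{O(1)}(nU/\delta)^{O(K)}$ so that the following holds. For every feasible design, some listed design has the same signature to within $\delta$ in each entry.
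\end{LemmaA}

\begin{IEEEproof}
Using the approximations changes the signature of any design by at most $\delta/4$ in each entry. Process the experts in order. At each stage, extend the retained partial designs by every option. Then retain one cheapest partial design from each cell of a grid whose cells have diameter $\delta/(2n)$ in each entry.

Adding a number, or multiplying by a number in the unit disk, does not increase distances. By induction, every partial design on $k$ experts is within $k\delta/(2n)$ of a retained one that costs no more. At the end, discard the infeasible designs.
\end{IEEEproof}

\begin{LemmaA}\label{lem:eval}
For fixed $M$, we can compute $R(x)$ to within a factor $e^\eta$ in time polynomial in $L$ and $1/\eta$.
\end{LemmaA}

\begin{IEEEproof}
Round every ratio $P^\gamma_m(y)/P^\gamma_0(y)$ down to an integer power of $1+\eta/n$. Since $\varphi$ is nondecreasing and homogeneous of degree one, $R(x)$ changes by a factor of at most $e^\eta$. The vector of total exponents takes polynomially many values, and its distribution under $P_0^x$ is computed by convolution.
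\end{IEEEproof}

For a map $\sigma$ from decisions to hypotheses, let $\psi_\sigma(p)=\min_ja_{\sigma(j)j}p_{\sigma(j)}$. Since $\max_\sigma\psi_\sigma(p)=\min_j\max_ma_{mj}p_m$, we have
\begin{equation}\label{swap}
\max_\sigma\psi_\sigma\le\varphi\le M\max_\sigma\psi_\sigma .
\end{equation}
We discard the maps with $\psi_\sigma\equiv0$. If none remains, then $R\equiv0$ and there is nothing to prove. Each remaining map has the form
\[
\psi_\sigma(p)=\min_{m\in S}b_mp_m,
\]
where the set $S$ and the numbers $b_m\in(0,1]$ depend on $\sigma$. There are at most $M^J$ such maps.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof uses only that the $P_m^\gamma(y)$ are positive, and not that they sum to one. Let $\varphi_\sigma=\varphi\psi_\sigma/\sum_{\sigma'}\psi_{\sigma'}$. Then $\varphi=\sum_\sigma\varphi_\sigma$, and $M^{-J}\le\varphi_\sigma/\psi_\sigma\le M$ by \eqref{swap}.

\emph{Choice of tilts.} Fix $\sigma$. For $s\in\Delta(S)$, extended by zero outside $S$, let $t(s)=(s_1,\ldots,s_d)$. Choose $s$ to minimize
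\[
\sum_{m\in S}s_m\log b_m+\log\Psi_{x^*}(t(s)),
\]
and put $t_\sigma=t(s)$ and $\mu=\E_{t_\sigma}Z_{x^*}$. We use the convention $z_0=\mu_0=0$. The partial derivative of the objective in $s_m$ is $\log b_m+\mu_m$. By optimality, every $m$ with $s_m>0$ minimizes this quantity over $S$. Define
\[
G_\sigma(z)=\varphi_\sigma(1,e^{z_1},\ldots,e^{z_d})e^{-\ip{t_\sigma}{z}},\qquad
\log g(z)=\min_{m\in S}(\log b_m+z_m)-\sum_{m\in S}s_mz_m .
\]
The function $\log g$ is concave. It is at most $\sum_ms_m\log b_m$, with equality at $z=\mu$. Also $M^{-J}\le G_\sigma/g\le M$.

If $\psi$ is positive, nondecreasing and homogeneous of degree one, then $\log\psi(1,e^{z_1},\ldots,e^{z_d})$ is $1$-Lipschitz. Applying this to the three factors of $\varphi_\sigma$ shows that $\log G_\sigma$ is $4$-Lipschitz. Hence $G_\sigma$ is peaked at $\mu$, with $\rho=\max(4,M^J)$. For every design $x$, a change of measure gives
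\begin{equation}\label{tilt}
R(x)=\sum_\sigma\Psi_x(t_\sigma)\,\E_{t_\sigma}G_\sigma(Z_x).
\end{equation}

\emph{Signatures.} Let $\eta\in(0,1/2]$, and take $T$ and $\mathcal{K}$ from Proposition~\ref{prop:compare}. Let $\Omega_\sigma$ be the set that it provides for $Z_{x^*}$ under the tilt $t_\sigma$. The integers $r_Q$ in \eqref{defq} do not depend on the tilt. We compute them once, for each $Q\in\mathcal{K}$ and each pair of reports of each option. The slack between $\pi$ and $4$ allows this to be done with finite precision.

For each $\sigma$, the signature of $\gamma$ contains $\log\Psi_\gamma(t_\sigma)$ as an additive entry. It also contains the following quantities for $z^\gamma$ under the tilt $t_\sigma$:
\begin{itemize}
\item its mean and covariance, as additive entries;
\item the coefficients of its term in \eqref{defq}, for each $Q\in\mathcal{K}$, as additive entries;
\item its characteristic function at each point of $\Omega_\sigma$, as multiplicative entries.
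\end{itemize}
There are at most $(B/\eta)^\kappa$ entries. Let $\delta=e^{-T}(B/\eta)^{-\kappa}$, with $\kappa$ large enough. If the signatures of $x$ and $x^*$ agree to within $\delta$, then \eqref{match} holds for each $\sigma$, and $\Psi_x(t_\sigma)\le e^\eta\Psi_{x^*}(t_\sigma)$. Proposition~\ref{prop:compare} and \eqref{tilt} then give $R(x)\le e^{\kappa\eta}R^*$.

\emph{The algorithm.} The tilts $t_\sigma$ and the points of $\Omega_\sigma$ are unknown. After padding each $\Omega_\sigma$ to a fixed length, they consist of at most $(B/\eta)^\kappa$ real numbers, each bounded by $(B/\eta)^\kappa$. The signature entries and their first derivatives in these numbers are bounded by $U=L(B/\eta)^\kappa$. Indeed, the derivative of a tilted expectation in $t$ is a covariance with $z^\gamma$.

We enumerate all values of the unknown numbers on a grid of mesh $\delta/(\kappa nU)$. At each grid point, we compute the entries to within $\delta/(8n)$ and run Lemma~\ref{lem:dp}. At the grid point nearest to the true values, the computed entries are within $\delta/(4n)$ of the true ones. The list produced there contains a feasible design with $R(x)\le e^{\kappa\eta}R^*$.

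Finally, we evaluate all listed designs by Lemma~\ref{lem:eval} and return the best. Taking $\eta=\epsilon/\kappa$ gives the required ratio. Since $\log(1/\delta)\le(B/\eta)^\kappa$, the total time is
\[
L^\kappa(nU/\delta)^{(B/\eta)^\kappa}\le L^{(B/\epsilon)^{\kappa'}}
\]
for a constant $\kappa'$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:chi}}

Let $\theta=\lceil3M^4V^2n/\eta\rceil$. For an option $\gamma$, write $p(y)=(P_m^\gamma(y))_m$, and let $\overline p(y)$ and $\underline p(y)$ be the largest and smallest entries of $p(y)$. Replace $p(y)$ by $\tilde p(y)=p(y)+\theta^{-2}\overline p(y)\mathbf 1$. All likelihood ratios are now at most $1+\theta^2$.

With the other options held fixed, the loss has the form $\sum_y\psi(p(y))$, where $\psi$ is nonnegative, nondecreasing and homogeneous of degree one. If $\overline p(y)\le\theta\underline p(y)$, then $\psi(\tilde p(y))\le(1+1/\theta)\psi(p(y))$.

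We have $\sum_y\overline p(y)^2/\underline p(y)\le M^2V$. The remaining reports therefore satisfy $\sum\overline p(y)\le M^2V/\theta$, and they contribute at most $2M^2V\psi(\mathbf1)/\theta$ to the modified loss. By the Cauchy--Schwarz inequality, $\sum_y\underline p(y)\ge1/(M^2V)$, so $\psi(\mathbf1)\le M^2V\sum_y\psi(p(y))$.

Modifying one option thus multiplies the loss by a factor in $[1,1+\eta/n]$. Modifying all of them multiplies it by a factor in $[1,e^\eta]$. We apply Theorem~\ref{thm:main} to the modified vectors, with $B=O(\log\theta)$ and with $\eta$ and the accuracy both equal to $\epsilon/4$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:exp}}

Let $E_*=\log(1/R^*)\ge0$ and $R_\sigma(x)=\sum_y\psi_\sigma(P^x(y))$. By \eqref{swap}, $R_\sigma\le R\le M\sum_\sigma R_\sigma$. Fix $\eta\le1/(2M)$. For each $\sigma$ and $s\in\Delta(S)$, let
\[
h_\gamma(s)=-\log\sum_y\prod_{m\in S}P_m^\gamma(y)^{s_m}.
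\]
By H\"older's inequality, this function is concave and nonnegative. Let $\bar s$ be the uniform vector. Since $\bar s$ is a convex combination of $s$, with weight $1/|S|$, and another point of $\Delta(S)$, we have $h_\gamma(s)\le Mh_\gamma(\bar s)$. Let $\mathcal{G}\ni\bar s$ be the set of points of $\Delta(S)$ whose coordinates are multiples of $1/(|S|\lceil\eta^{-2}\rceil)$.

For each $\sigma$, call \emph{heavy} the $\lceil\eta^{-4}\rceil$ experts whose options in $x^*$ have the largest $h_\gamma(\bar s)$, or all experts if there are fewer. Call the others \emph{light}. We enumerate the heavy experts and their options. With these fixed, we run Lemma~\ref{lem:dp} with $\delta=1$ and the additive entries $h_\gamma(s)$, for all $\sigma$ and $s\in\mathcal{G}$. This takes time $L^{\eta^{-\kappa}}$. One listed design $x$ agrees with $x^*$ on all heavy experts and matches its signature to within $1$. We show that
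\begin{equation}\label{goal}
R_\sigma(x)\le\exp(\kappa\eta E_*+\kappa\eta^{-3})R^*\quad\text{for every }\sigma.
\end{equation}
The theorem then follows from Lemma~\ref{lem:eval}, with $\eta=\epsilon/\kappa$.

Let $h_k$ be the function $h_\gamma$ for the option of expert $k$ in $x^*$. A minimum is at most a weighted geometric mean. So if $\sum_kh_k(\bar s)\ge E_*$, then $R_\sigma(x)\le e^{1-E_*}$ and \eqref{goal} holds. We may therefore assume that $\sum_kh_k(\bar s)<E_*$. Every light expert then has $h_k(\bar s)\le\eta^4E_*$.

Let $h$ be the sum of $h_k$ over the light experts, and let $P_m$ be the joint distribution of their reports under $x^*$. For $w\in(0,\infty)^S$, let
\[
F(w)=\sum_y\min_{m\in S}w_mP_m(y),\qquad\Phi(s)=\sum_{m\in S}s_m\log w_m-h(s).
\]
We claim that
\begin{equation}\label{claim}
\min_{s\in\mathcal{G}}e^{\Phi(s)}\le\exp(\kappa\eta E_*+\kappa\eta^{-3})F(w)+e^{-E_*}\max_mw_m .
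\end{equation}
To deduce \eqref{goal}, fix the heavy reports, and let $w_m$ be $b_m$ times their probability under $H=m$. Their contribution to $R_\sigma(x^*)$ is $F(w)$. Their contribution to $R_\sigma(x)$ is at most $e$ times the left side of \eqref{claim}. Summing over the heavy reports gives \eqref{goal}, because the values $\max_mw_m$ sum to at most $M$.

It remains to prove \eqref{claim}, which is a converse bound in the spirit of \cite{SGB}. Normalize so that $\max_mw_m=1$. Then $\Phi$ is convex and nonpositive, and we may assume that $\Phi\ge-E_*$ on $\mathcal{G}$. Let $s$ minimize $\Phi$ subject to $s_m\ge\eta$ for all $m\in S$. Rounding $s$ gives $s'\in\mathcal{G}$ with $s'\ge(1-\eta)s$ in each coordinate. By convexity, $-E_*\le\Phi(s')\le(1-\eta)\Phi(s)$. Hence
\begin{equation}\label{round}
\Phi(s)\ge-2E_*,\qquad\Phi(s')\le\Phi(s)+2\eta E_* .
\end{equation}

Take expectations under the product distribution $\tilde P=e^{h(s)}\prod_mP_m^{s_m}$. Let $X_m=\log(w_mP_m(y))$ and $D_m=X_m-\ip{s}{X}$. Jensen's inequality gives
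\begin{equation}\label{jensen}
\log F(w)=\Phi(s)+\log\E e^{\min_mD_m}\ge\Phi(s)+\min_m\E D_m-\sum_m\sqrt{\mathrm{Var}\,D_m}.
\end{equation}

We first bound the means. The partial derivatives of $\Phi$ at $s$ are $\nu_m=\E X_m$. By optimality, $s_m=\eta$ whenever $\nu_m>\min_l\nu_l$. With $\Theta=\sum_m(\nu_m-\min_l\nu_l)$, we obtain $\min_m\E D_m=-\eta\Theta$. Convexity gives
\[
0\ge\Phi(\bar s)\ge\Phi(s)+(1/|S|-\eta)\Theta,
\]
so $\Theta\le4ME_*$ by \eqref{round}.

We next bound the variances. Up to a constant, $D_m$ is the sum over the light experts of the independent variables $\log(P_m^{\gamma_k}/\tilde P_k)$, where $\tilde P_k$ is the marginal of $\tilde P$. Fix $k$, call these variables $\Lambda_m$, and write $a=h_k(s)$. Then $\E e^{\Lambda_m}=1$ and $\sum_ms_m\Lambda_m=-a$. It follows that
\[
\sum_ms_m\E(\Lambda_m^+)^2\le2\sum_ms_m\E(e^{\Lambda_m}-1-\Lambda_m)=2a,\qquad
\eta\Lambda_m^-\le a+\sum_ls_l\Lambda_l^+ .
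\]
Thus $\E\Lambda_m^2\le6(a+a^2)/\eta^2$. The values of $a$ sum to at most $ME_*$, and each is at most $M\eta^4E_*$. Therefore
\[
\sqrt{\mathrm{Var}\,D_m}\le\kappa(\sqrt{E_*}/\eta+\eta E_*)\le\kappa(\eta E_*+\eta^{-3}).
\]
Substituting both bounds into \eqref{jensen} and using \eqref{round} proves \eqref{claim}. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:quant}}

We use the standard likelihood ratio argument \cite{Tsi93}. Fix the fusion rule and all quantizers except that of one sensor. Suppose that this sensor has $D'$ messages, an alphabet $Y$, and probability vectors $p(y)\in\Real^M$. The loss of a quantizer $Q$ is $\sum_y\ip{v_{Q(y)}}{p(y)}$ for some $v_1,\ldots,v_{D'}\in\Real^M$. It is minimized by sending the smallest $u$ that minimizes $\ip{v_u}{p(y)}$. Replacing the quantizers one at a time shows that some optimal design uses only rules of this form. In particular, randomization does not help.

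Such a rule is determined by the signs of the at most $|Y|D^2$ linear forms $\ip{v_u-v_{u'}}{p(y)}$, in at most $MD$ variables. There are $(|Y|D)^{O(MD)}$ realizable sign patterns. They can be listed in polynomial time by adding one form at a time and testing realizability by linear programming. We take the resulting quantizers as the menu, dropping unused messages. Quantization increases neither $B$ nor $V$, so the three results apply. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from vertex cover. The encoding of edges by distinct pairwise sums follows an idea used for bilevel knapsack problems in \cite{CCLW}. Consider a graph on $\{1,\ldots,N\}$ with edge set $E$, where $|E|\ge3$, and a target size $\tau\le N$. Assign weights to the vertices, the edges and one extra item $*$ by
\[
w_v=10N^3+3Nv^2+v,\qquad w_{uv}=W-w_u-w_v,\qquad w_*=W=100N^4 .
\]

The only sets of total weight $W$ are $\{*\}$ and the sets $\{u,v,uv\}$ with $uv\in E$. To see this, note that the vertices together weigh less than $W$, and that every other item weighs more than $W/2$. A set of weight $W$ other than $\{*\}$ therefore consists of one edge $uv$ and vertices of total weight $w_u+w_v$. Vertex weights lie in $(10N^3,14N^3]$, so there are exactly two such vertices. Their total weight determines their sum and their sum of squares, so they are $u$ and $v$.

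Let $\rho=2^{-t}$, with $t\ge2$. A one-bit message has \emph{type} $(a,b)$ if $P_0(1)\in[\rho^a,2\rho^a]$ and $P_1(0)\in[\rho^b,2\rho^b]$. The sensor of vertex $v$ has three observation values, with
\[
P_0=(1-\rho^{a}-\rho^{a+1},\ \rho^a,\ \rho^{a+1}),\qquad a=2Nw_v,
\]
and with $P_1$ equal to the same vector reversed. Its two threshold quantizers have types $(a+1,a)$ and $(a,a+1)$. Every other partition of the three values into at most two parts gives a message independent of $H$, and can be replaced by a threshold without increasing the error. Let $X$ be the set of vertices that use type $(a+1,a)$.

The other sensors observe one bit, which we may assume they send. Edge $e$ has type $(2Nw_e,2Nw_e+N)$, and $*$ has type $(2NW,2NW)$. Let $W_{\rm all}$ be the total weight of all items, and let
\[
\theta=2N(W_{\rm all}-W)+N|E|+N-\tau-1 .
\]
A final sensor, the anchor, has type $(\theta-2NW,\theta+1)$. Both entries are positive, since $W_{\rm all}>5W/2$.

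Let $n$ be the number of sensors. For a set $T$ of sensors, let $a(T)$ and $b(T)$ be the sums of the first and second entries of their types. The probability that exactly the sensors in $T$ send $1$ is within a factor $2^n$ of $\rho^{a(T)}$ under $H=0$, and of $\rho^{b(T^c)}$ under $H=1$. Hence
\begin{equation}\label{val}
2^{-n-1}\rho^{\lambda(X)}\le R\le4^n\rho^{\lambda(X)},\qquad\lambda(X)=\min_T\max\{a(T),b(T^c)\}.
\end{equation}

We claim that $\lambda(X)\ge\theta+1$ if and only if $X$ is a vertex cover of size at most $\tau$. A set $T$ with $\max\{a(T),b(T^c)\}\le\theta$ must contain the anchor. Let $T'$ be the rest of $T$. Suppose that $T'$ has weight $w$ and contains $r$ edges, and let $r'$ be the number of vertices outside $X\cup T'$. The two inequalities become
\[
2N(w-W)+|X\cap T'|\le0,\qquad2N(W-w)-Nr+r'\le N-\tau-1 .
\]
The first forces $w\le W$, and so $r\le1$. The second then forces $w=W$. For $T'=\{*\}$, the inequalities hold exactly when $|X|>\tau$. For $T'=\{u,v,uv\}$, they hold exactly when $u,v\notin X$. This proves the claim.

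Suppose that a cover of size at most $\tau$ exists. By \eqref{val}, every design whose set $X$ is not such a cover has $R\ge2^{t-3n-1}R^*$. The input length is at most $tN^\kappa$, for an absolute constant $\kappa$. Choosing $t$ to be a large enough power of $N$, depending on $\delta$, makes $t-3n-1>L^{1-\delta}$. An algorithm with the stated guarantee would then find such a cover whenever one exists. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:nofptas}}

Consider a graph on $\{1,\ldots,N\}$, with $N\ge3$ and edge set $E\ne\emptyset$, and a target size $\tau$. Let $r_v=2+v/N^3$ and $h=N^{-6}/20$. Products $r_ur_v$ are less than $5$, and those of distinct pairs differ by at least $N^{-6}$.

Expert $v$ raises an alarm with probability $1/(N+1)$ under $H=0$, and $r_v/(N+r_v)$ under $H=1$. Its free option reports whether there is an alarm. Its second option has price $1$ and adds a sign to each alarm. The sign is fair under $H=0$, and has probabilities $(1\pm h)/2$ under $H=1$. The budget is $\tau$.

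One further expert has a single free option, which reports an edge $uv$. This edge is uniform under $H=0$, and has probability $\alpha/(r_ur_v)$ under $H=1$, where $\alpha$ is a normalizing constant. All likelihood ratios lie in $[1/e,e]$. Choose the prior so that
\[
\pi_0/\pi_1=\alpha|E|\prod_v\frac{N+1}{N+r_v}.
\]

Let $X$ be the set of experts whose second option is bought. Then $R(X)=\pi_0\E[\min(1,\Lambda)\mid H=0]$, where $\Lambda$ is the posterior odds of $H=1$. If the reported edge is $uv$ and the set of alarms is $T$, then
\[
\Lambda=\frac{\prod_{l\in T}r_l}{r_ur_v}\prod_{l\in T\cap X}(1\pm h).
\]

Suppose that $T\ne\{u,v\}$. Then $\Lambda$ lies on the same side of $1$ for all signs. This is clear if $|T|\ne2$. If $|T|=2$, it holds because the first factor differs from $1$ by at least $4h$. Since the factors $1\pm h$ have mean one under $H=0$, the contribution of these outcomes does not depend on $X$.

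For a given edge $uv$, the event that it is reported and $T=\{u,v\}$ has probability
\[
p=\frac{N^{N-2}}{(N+1)^N|E|}\ge\frac1{2N^4}
\]
under $H=0$. On this event, the conditional mean of $1-\min(1,\Lambda)$ is $0$, $h/2$ or $h/2+h^2/4$, according as $X$ contains none, one or both of $u$ and $v$.

The sum of these means over the edges is at least $|E|h/2$ if $X$ is a cover. Otherwise it is at most $|E|h/2-h/4$, because $|E|h\le1$. The loss of a non-cover thus exceeds that of any cover by at least $\pi_0ph/4\ge\pi_0N^{-10}/160$. Since $R^*\le\pi_0$, taking $\epsilon=N^{-10}/200$ finds a cover of size at most $\tau$ whenever one exists. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:two}}

Each $h_{ij}^\gamma$ is concave and nonnegative on $[0,1]$, so $h_{ij}^\gamma(s)\le2h_{ij}^\gamma(1/2)$. The objective of the linear program therefore lies between $\mathcal{E}(u)/2$ and $\mathcal{E}(u)$, which proves (i).

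For (ii), take a graph with at least one edge and with minimum cover size $\tau$. Fix a small rational $\rho\le1/25$. The sources are the vertices. Each edge $e=vv'$, with $v<v'$, gives two hypotheses $(e,0)$ and $(e,1)$. A report consists of two independent components.

Under either hypothesis of $e$, the first component equals $e$ with probability $1-\rho$, and is otherwise a uniformly random edge. The second component is a bit. It has distribution $(1-\rho,\rho)$ for source $v$ under $(e,0)$, and for source $v'$ under $(e,1)$. In all other cases it is fair.

For hypotheses of different edges, the first component has Bhattacharyya coefficient at most $2\sqrt\rho+\rho\le1/2$. Such a pair has exponent at least $\log2$ under every policy. The pair $(e,0),(e,1)$ has exponent
\[
\max_s\{u[v]h(s)+u[v']h(1-s)\},\qquad h(s)=s\log2-\log\big((1-\rho)^{1-s}+\rho^{1-s}\big).
\]
We have $0\le h(s)\le s\log2$, and $h_\rho=\max_sh(s)$ tends to $\log2$ as $\rho\to0$. With $\lambda(u)=\min_{vv'\in E}\max\{u[v],u[v']\}$, it follows that
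\[
h_\rho\lambda(u)\le\mathcal{E}(u)\le\lambda(u)\log2 .
\]
The uniform policy on a minimum cover gives $\mathcal{E}^*\ge h_\rho/\tau$. If $\mathcal{E}(u)\ge\mathcal{E}^*/\alpha$, then $\{v:u[v]\ge\lambda(u)\}$ is a vertex cover of size at most
\[
1/\lambda(u)\le\alpha\tau(\log2)/h_\rho .
\]
Choosing $\rho$ small enough proves (ii). \hfill$\blacksquare$

\end{document}
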